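# A converse to the Morita theorem for singularity categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanihara and Iyama proved that the singularity category of a graded Gorenstein isolated singularity with non-zero Gorenstein parameter is a folded cluster category. We strengthen their theorem to a characterization. Over an algebraically closed field of characteristic $0$, the dg singularity category of a complete Gorenstein isolated singularity of dimension $d$ is a folded $(d-1)$-cluster category if and only if the ring admits a $\mathbb Z$-grading with non-zero Gorenstein parameter. For complete intersections, and in dimension at most $2$, every such realization comes from a grading, so their tilting hypothesis is also necessary. We show that realizations need not come from gradings in dimension $4$.

## Introduction

Gorenstein rings and finite dimensional algebras both give rise to Calabi–Yau triangulated categories, namely the singularity category $\operatorname{sg}R=\mathsf D^b(\operatorname{mod}R)/\operatorname{per}R$ [Bu] and the cluster categories $\mathsf C_n(A)$ [Ke1, Am]. Equivalences between the two were first found for particular quotient singularities [KR, KMV, AIR].

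Hanihara and Iyama [HI] gave a general construction. Let $R$ be a positively graded Gorenstein isolated singularity of dimension $d$ with Gorenstein parameter $p\ne0$. If $\operatorname{sg}^{\mathbb Z}R$ has a tilting object with endomorphism algebra $A$, their Morita theorem gives an equivalence
$$\operatorname{sg}R\simeq \mathsf C^{(1/p)}_{d-1}(A).\tag{0.1}$$
The right-hand side is a *folded cluster category*, the triangulated hull of the orbit category of $\operatorname{per}A$ by a $p$-th root of the shifted Serre functor. The equivalence lifts to dg enhancements. It also holds without a tilting object if $A$ is replaced by a dg category generating $\operatorname{sg}^{\mathbb Z}R$.

Neither category in (0.1) involves a grading of $R$, so one may ask whether the grading is needed. In addition, [HI, Problem 4.7] asks for a cluster-like description when $p$ is torsion, which for $\mathbb Z$-gradings means $p=0$. In this paper we determine which singularity categories are folded cluster categories.

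### 0.1. Our main results

Let $k$ be an algebraically closed field of characteristic $0$. Let $(R,\mathfrak m)$ be a non-regular complete local Gorenstein $k$-algebra of dimension $d\geq 0$ with residue field $k$ and an isolated singularity. No grading is assumed, and gradings may have degrees of both signs. Equivalences with cluster categories are always Morita equivalences of the canonical dg enhancements.

**Theorem 0.1** (Morita theorem and its converse, = 5.2). *The following are equivalent.*

- (a) *$R$ admits a $\mathbb Z$-grading with non-zero Gorenstein parameter.*
- (b) *$\operatorname{sg}R\simeq\mathsf C_{d-1}^{(1/p)}(\mathcal A)$ for some dg category $\mathcal A$ and some $p\neq0$.*

*If $R$ is not a hypersurface, they are also equivalent to:*

- (c) *$\operatorname{sg}R$ is a folded $n$-cluster category for some $n\in\mathbb Z$.*

The implication (a)$\Rightarrow$(b) is that of [HI]. For two large classes of rings we can also recover $p$ and $\mathcal A$.

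**Theorem 0.2** (= 3.2). *Suppose that $R$ is a complete intersection or that $d\le2$, and let $p\ne0$. For a dg category $\mathcal A$, the following are equivalent.*

- (a) *$R$ has a $\mathbb Z$-grading with Gorenstein parameter $p$ such that the dg enhancement of $\operatorname{sg}^{\mathbb Z}R$ is Morita equivalent to $\mathcal A$.*
- (b) *$\operatorname{sg}R$ is a $p$-folded $(d-1)$-cluster category of $\mathcal A$.*

When $\mathcal A$ is a finite dimensional algebra $A$, condition (a) says that $\operatorname{sg}^{\mathbb Z}R$ has a tilting object with endomorphism algebra $A$. The hypothesis on $R$ cannot be dropped.

**Theorem 0.3** (= 7.1). *Let $R$ be the completed cone over $\mathbb P^1\times\mathbb P^1\times\mathbb P^1\subset\mathbb P^7$. There is a finite dimensional dg algebra $A$ with $\operatorname{sg}R\simeq\mathsf C_3(A)$, but no grading of $R$ with Gorenstein parameter $1$ satisfies $\operatorname{sg}^{\mathbb Z}R\simeq\operatorname{per}A$.*

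### 0.2. The method and earlier work

A cluster structure grades the dg singularity category, and this grading has an Euler class in $HH^1$. For the rings in Theorem 0.2, that class lifts to a derivation of $R$. In general we show instead that a left Calabi–Yau class is exact, and map it to a differential form on the punctured spectrum. The main difficulty is to prove that this form generates the canonical module. We do so with a Bockstein spectral sequence along an arc through the singular point.

The closest earlier result that recovers information on $R$ from its singularity category is due to Hua and Keller [HK]: an isolated hypersurface singularity is determined by its dimension and its dg singularity category. Hanihara and Liu [HL] construct Calabi–Yau structures on singularity categories. Given a cluster tilting object, they realize these categories as quotients $\operatorname{per}\Pi/\operatorname{pvd}\Pi$, which is a different notion of cluster category from the orbit categories studied here.

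We rely on Keller's description of the Hochschild cohomology of singularity categories [Ke2] and on the left Calabi–Yau structure of Brav and Dyckerhoff [BD]. The use of connections and their eigenvalues to produce gradings follows Seidel and Solomon [SS]. Exact Calabi–Yau structures come from [VdB], and the Hopf algebra structure on Bockstein pages from [Br].

### 0.3. Applications

**Corollary 0.4** (= 6.1, 6.2).

1. *If $R$ is positively graded with Gorenstein parameter $p$, then $\operatorname{sg}R$ is a folded $(d-1)$-cluster category if and only if $p\neq0$.*
2. *If $R$ is a hypersurface, then $\operatorname{sg}R$ is a folded $n$-cluster category for some $n$ if and only if $R$ is quasi-homogeneous.*

Thus, outside hypersurfaces, no folded cluster category answers [HI, Problem 4.7] for a positively graded ring with $p=0$.

# Part 1. Gradings on singularity categories

## 1. Preliminaries

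We keep $k$ and $R$ as in 0.1 and write $D$ for the $k$-dual. Let $\mathcal C$ be the dg singularity category of $R$, modelled by acyclic complexes of finitely generated free modules [HI, Proposition 1.8]. The category $\operatorname{sg}R$ is Hom-finite and Krull–Schmidt, has Serre functor $[d-1]$, and is generated by $k$ as a thick subcategory [Bu, KMV].

### 1.1. Graded complete rings

Every derivation of $R$ preserves $\mathfrak m$. Otherwise $R$ would be a power series ring over a subring by Zariski's lemma [Mat, Theorem 30.1], and its singularity would not be isolated. Hence derivations have Jordan decompositions.

For an additive subgroup $G\subset k$, a *$G$-grading* on $R$ is a derivation which is diagonalizable on each $R/\mathfrak m^j$ with eigenvalues in $G$. Equivalently, it is given by a presentation of $R$ with homogeneous generators and relations. The direct sum of the eigenspaces is a Noetherian graded ring with completion $R$. We denote its graded singularity category by $\operatorname{sg}^GR$. The *Gorenstein parameter* $p$ is defined by $\operatorname{Ext}^d_R(k,R)\simeq k(p)$.

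Suppose $d\ge1$, and view a generator $\varpi$ of the canonical module as a $d$-form on the punctured spectrum. For a derivation $\theta$, define $\chi(\theta)\in k$ by
$$L_\theta\varpi\equiv\chi(\theta)\varpi\pmod{\mathfrak m\varpi},$$
where $L_\theta$ is the Lie derivative. If $\theta$ is a grading, the graded canonical module is $R(-p)$, so $\chi(\theta)=p$.

**Lemma 1.1.** *Let $d\geq2$. If $\chi(\theta)\ne0$ for some derivation $\theta$, then $R$ has a $\mathbb Z$-grading with non-zero Gorenstein parameter.*

*Proof.* The canonical module is the double dual of the module of continuous $d$-forms, and Jordan decomposition is compatible with this construction. So the semisimple part of $\theta$ is a $k$-grading with Gorenstein parameter $\chi(\theta)$. Push the degrees forward along a $\mathbb Q$-linear map $k\to\mathbb Q$ not killing $\chi(\theta)$, and clear denominators. $\square$

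### 1.2. Folded cluster categories and graded models

Let $\mathcal A$ be a dg category such that $\operatorname{per}\mathcal A$ is Hom-finite and has a Serre functor. Let $V$ be an invertible bimodule with $V^{\otimes^{\mathrm L}p}\simeq D\mathcal A[-n]$, where $p\neq0$. The *$p$-folded $n$-cluster category* is $\mathsf C_n^{(1/p)}(\mathcal A)=\operatorname{per}(\mathcal A/V)$, where $\mathcal A/V$ is the dg orbit category. For $p=1$ we write $\mathsf C_n(\mathcal A)$.

**Theorem 1.2** ([HI, 2.6, 2.19, 3.6, 3.18]).

1. *The dg category $\mathcal A/V$ is $\mathbb Z$-graded, and $\operatorname{per}\mathcal A\simeq\operatorname{per}^{\mathbb Z}(\mathcal A/V)$. The functor $-\otimes^{\mathrm L}V$ corresponds to the degree shift $(-1)$.*
2. *Let $\Gamma$ be a $\mathbb Z$-graded dg category whose unshifted representable modules generate $\operatorname{per}^{\mathbb Z}\Gamma$. If $D\Gamma\simeq\Gamma(-p)[n]$ as graded bimodules with $p\ne0$, then $\operatorname{per}\Gamma\simeq\mathsf C_n^{(1/p)}(\Gamma_0)$.*
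3. *We have $D\mathcal C\simeq\mathcal C[d-1]$ as bimodules. If $R$ is $\mathbb Z$-graded with Gorenstein parameter $p$, its graded dg singularity category satisfies $D\mathcal C^{\rm gr}\simeq\mathcal C^{\rm gr}(-p)[d-1]$.*

In [HI], part (3) is stated for the Matlis dual, which agrees with $D$ on complexes with finite length cohomology. Since $k$ is a graded generator, (2) and (3) give the Morita theorem with no positivity assumption. That is, for any $\mathbb Z$-grading with $p\neq0$ and any full dg subcategory $\mathcal A$ generating $\operatorname{sg}^{\mathbb Z}R$,
$$\operatorname{sg}R\simeq\mathsf C^{(1/p)}_{d-1}(\mathcal A).\tag{1.1}$$

**Definition 1.3.** A *graded model* of $\operatorname{sg}R$ is a $\mathbb Z$-graded dg algebra $\Gamma$ together with a Morita equivalence between its underlying dg algebra and $\mathcal C$. It has *weight $p$* if $(-p)[d-1]$ is a Serre functor on $\operatorname{per}^{\mathbb Z}\Gamma$.

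For a graded model of weight $p$ we have
$$\dim H^0\Gamma_i=\dim H^{d-1}\Gamma_{-p-i}\qquad(i\in\mathbb Z).\tag{1.2}$$
Since $H^0\Gamma$ is finite dimensional and non-zero, the weight is unique.

Suppose $\operatorname{sg}R\simeq\mathsf C^{(1/p)}_n(\mathcal A)$. Then finitely many objects of $\mathcal A/V$ generate $\operatorname{per}(\mathcal A/V)$. The endomorphism algebra of their sum is a graded model $\Gamma$ with $\operatorname{per}^{\mathbb Z}\Gamma\simeq\operatorname{per}\mathcal A$ and Serre functor $(-p)[n]$.

### 1.3. The residue field

Put $E=\operatorname{Ext}^*_R(k,k)$ and $\widehat E=\bigoplus_i\operatorname{Hom}_{\operatorname{sg}R}(k,k[i])$. The map $E\to\widehat E$ is injective with cokernel $DE[1-d]$ [Mar, AV]. In particular $E^i=\widehat E^i$ for $i\geq d$, and $\widehat E^{d-1}/E^{d-1}$ is one-dimensional.

The algebra $E$ is the enveloping algebra of a graded Lie algebra $\pi$, and $\pi^2$ is dual to the space of minimal relations of $R$ [Av, §10]. If $R$ is not a hypersurface, then $\dim\pi^2\ge2$, and the Poincaré–Birkhoff–Witt theorem gives:

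$(\ast)$ *For every homogeneous $0\ne y\in E$, the dimensions of the components of $Ey$ are unbounded.*

**Lemma 1.4.** *Suppose that $R$ is not a hypersurface.*

1. *The object $k$ is indecomposable in $\operatorname{sg}R$, and the ring $HH^0(\mathcal C)$ is local.*
2. *There is $\phi\in\widehat E^{d-1}\setminus E^{d-1}$ with $E^{>0}\phi=0$.*

*Proof.* Let $Y$ be an indecomposable summand of $k$. Then $\operatorname{Hom}(Y,k[d])\subset E^d$ is non-zero, as one sees from a minimal complete resolution of $Y$. By $(\ast)$, the dimensions of $\operatorname{Hom}(Y,k[i])$ are unbounded, so $Y$ is not periodic. Hence $k$ and $k[i]$ have a common summand for only finitely many $i$.

Let $\operatorname{rad}\subset\widehat E$ be the ideal of radical morphisms of $\operatorname{sg}R$, and let $I$ be its orthogonal under Serre duality. Then $I$ is an ideal with $I^i=D(\widehat E/\operatorname{rad})^{d-1-i}$, so it is finite dimensional. By $(\ast)$ we have $I\cap E=0$. Therefore $I^{\geq d}=0$ and $\dim I^{d-1}\leq1$.

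It follows that $\widehat E^0/\operatorname{rad}=k$, so $k$ is indecomposable, and a generator $\phi$ of $I^{d-1}$ satisfies (2). Finally, an element of $HH^0(\mathcal C)$ is invertible if and only if it is invertible on the generator $k$. So this ring is local. $\square$

## 2. Hochschild homology of singularity categories

By [Ar, Theorem 3.8], $R$ is the completion of a finitely generated $k$-algebra $S$ at a maximal ideal, again denoted by $\mathfrak m$. After shrinking, $S$ is Gorenstein of dimension $d$ with trivial canonical module, and $U=\operatorname{Spec}S\setminus\{\mathfrak m\}$ is smooth.

Let $\mathcal D$ be the dg category of right bounded complexes of finitely generated projective $S$-modules with bounded cohomology. The dg quotient $\mathcal D/\operatorname{per}S$ is Morita equivalent to $\mathcal C$ [KMV, Appendix], and we identify the two.

We write $C(-)$ and $C^*(-)$ for Hochschild chains and cochains over $k$, and $B$ for Connes' operator. We use two known facts.

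- The dg category $\mathcal D$ is smooth [Lu]. Thus $C^*(\mathcal D,-)$ commutes with homotopy colimits.
- There is $\varpi\in HH_d(\mathcal D)$ such that the cap product $HH^*(\mathcal D,M)\to HH_{d-*}(\mathcal D,M)$ is bijective for all bimodules $M$ [BD, Proposition 5.12].

As $\mathcal D\to\mathcal C$ is a localization, a $\mathcal C$-bimodule has the same Hochschild homology and cohomology over $\mathcal C$ and over $\mathcal D$.

### 2.1. The localization triangle

Let $P$ be a resolution of a module over a Noetherian ring $Q$ by finitely generated projectives, and put $P^*=\operatorname{Hom}_Q(P,Q)$. Define
$$\mathcal E(P)=\operatorname{Hom}_Q(P,P),\qquad\mathcal N(P)=P\otimes_QP^*,\qquad\widehat{\mathcal E}(P)=\mathcal E(P)/\mathcal N(P).$$
The dg algebra $\widehat{\mathcal E}(P)$ computes the graded endomorphism algebra of the module in $\operatorname{sg}Q$. From now on $P$ resolves $S$ over $S^e=S\otimes_kS$, and $S$ acts through the second factor.

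**Proposition 2.1.** *There is an isomorphism of triangles in $\mathsf D(S)$*
$$\begin{array}{ccccc}\mathcal N(P)&\to&\mathcal E(P)&\to&\widehat{\mathcal E}(P)\\ \downarrow&&\downarrow&&\downarrow\\ C(S)[-d]&\to&C(\mathcal D)[-d]&\to&C(\mathcal C)[-d].\end{array}$$
*On cohomology, the last map is an algebra isomorphism $H^*\widehat{\mathcal E}(P)\simeq HH^*(\mathcal C)$ followed by the cap product with $\varpi$.*

*Proof.* As a $\mathcal D$-bimodule, $\mathcal C$ is the cone of $\mathcal I\to\mathcal D$, where $\mathcal I(X,Y)=Y\otimes_SX^*$. Applying $C(\mathcal D,-)[-d]$ gives the lower row. The cap product is natural in the coefficients, hence $S$-linear. It remains to show that applying $C^*(\mathcal D,-)$ gives the upper row, for which we follow [Ke2].

For a complex $W$ of $S^e$-modules, put $\Phi W(X,Y)=\operatorname{Hom}_S(X,Y\otimes_SW)$. The functor $\Phi$ is induction from $S$ to $\mathcal D$ in the variable $Y$, followed by coinduction in the variable $X$. Both are fully faithful, and $\Phi S=\mathcal D$. Hence $C^*(\mathcal D,\Phi W)\simeq\operatorname{RHom}_{S^e}(S,W)$.

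We have $\Phi S^e(X,Y)\simeq Y\otimes_kX^*$. Therefore $\mathcal I\simeq\operatorname{hocolim}_n\Phi P^{\geq-n}$, where $P^{\geq -n}$ is the brutal truncation. By smoothness,
$$C^*(\mathcal D,\mathcal I)\simeq\operatorname{colim}_n\operatorname{Hom}_{S^e}(P,P^{\ge-n})=\mathcal N(P).$$
The resulting isomorphism on the cones is that of [Ke2, Theorem 1.1], which is multiplicative. $\square$

For $f\in\mathfrak m$ we have $C(\mathcal C)_f\simeq C(\mathcal C_f)=0$, so the cohomology of the last column is $\mathfrak m$-torsion. Put $Z=HH^0(\mathcal C)$. This is a stable endomorphism ring over the Gorenstein ring $S^e$, so it is finitely generated over $S$, hence finite dimensional. We also obtain
$$HH_d(\mathcal D)=S\varpi,\qquad HH_d(\mathcal C)=Z\varpi,\qquad B\varpi=0.\tag{2.1}$$
The first two modules are free of rank one, and the last equality follows from $HH_{d+1}(\mathcal D)=HH^{-1}(S)=0$.

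**Corollary 2.2.** *If $d\le2$ or $R$ is a complete intersection, then $\operatorname{Der}_kS=HH^1(S)\to HH^1(\mathcal C)$ is surjective.*

*Proof.* The cokernel is an $\mathfrak m$-torsion submodule of $HH_{d-2}(S)$. This module vanishes for $d\le1$ and equals $S$ for $d=2$.

In general $HH_n(S)=\bigoplus_iH_{n-i}(\bigwedge^iL_S)$, where $L_S$ is the cotangent complex [Lo, §3.5]. For a complete intersection, $\bigwedge^iL_S$ is a complex of projectives of length $i$ whose higher homology is supported at $\mathfrak m$. For $i\le d-2$, the acyclicity lemma shows that it resolves a module of depth at least $2$ at $\mathfrak m$. So $HH_{d-2}(S)=\Omega_S^{d-2}$ has no $\mathfrak m$-torsion. $\square$

### 2.2. From Hochschild classes to differential forms

Choose generators of $\mathfrak m$, and let $\check C(S)$ and $\check C(\mathcal D)$ be the Čech complexes formed from the Hochschild complexes of the corresponding localizations. They are mixed complexes, and $\check C(S)\to\check C(\mathcal D)$ is a quasi-isomorphism because $U$ is smooth. This gives a morphism in the derived category of mixed complexes
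$$\delta\colon C(\mathcal C)\simeq\operatorname{cone}(C(S)\to C(\mathcal D))\longrightarrow\operatorname{cone}(C(S)\to\check C(S))=\mathrm R\Gamma_{\mathfrak m}C(S)[1].$$
In $\mathsf D(S)$, it is the connecting map obtained by applying $\mathrm R\Gamma_{\mathfrak m}$ to the localization triangle.

The Hochschild–Kostant–Rosenberg map $a_0\otimes\dots\otimes a_n\mapsto\frac1{n!}a_0\,\mathrm da_1\cdots\mathrm da_n$ is $S$-linear and takes $B$ to the de Rham differential $\mathrm d$. Composing it with $\delta$ gives $S$-linear maps
$$\mu\colon HH_n(\mathcal C)\to H^1_{\mathfrak m}(\Omega^n_S)=H^0(U,\Omega^n)/\operatorname{im}\Omega^n_S,\qquad\mu B=\pm\,\mathrm d\mu .$$
By (2.1), $\varpi$ restricts to a nowhere vanishing $d$-form on $U$. We denote this form by $\varpi$ too, and its class is $\mu(\varpi)$. If $d\geq2$, then $S$ is normal, so
$$H^0(U,\Omega^d)=S\varpi,\qquad H^0(U,\Omega^{d-1})=\{\iota_\theta\varpi\mid\theta\in\operatorname{Der}_kS\}.\tag{2.2}$$

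## 3. Lifting gradings to the ring

A graded model $\Gamma$ has an Euler derivation $\xi$, acting on $\Gamma_i$ as multiplication by $i$. Its class in $HH^1(\Gamma)=HH^1(\mathcal C)$ is the *Euler class*.

**Proposition 3.1.** *Suppose that the Euler class of a graded model $\Gamma$ is the image of a derivation $\theta$ of $S$. Then $R$ has a $\mathbb Z$-grading such that $\Gamma$ is graded Morita equivalent to $\mathcal C^{\rm gr}$.*

*Proof. Step 1: a connection.* On each complex $T$ of finitely generated projective $S$-modules, choose termwise a $\theta$-connection $\nabla_T$. This means that $\nabla_T(sx)=\theta(s)x+s\nabla_Tx$. The commutators of these connections with differentials and with morphisms form a Hochschild $1$-cocycle on the dg category of all such complexes. Its restriction to $S$ is $\theta$.

The quotient functor from $\mathcal D$ to acyclic complexes is given by the Hom-bimodule inside this category [HI, Proposition 1.8]. Hence the restriction of the cocycle to acyclic complexes represents the image of $\theta$ in $HH^1(\mathcal C)$. The same formula applies after extending scalars to $R$.

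Replace $\Gamma$ by a graded cofibrant resolution. Then there are a generator $T\in\mathcal C$ and a quasi-isomorphism $f\colon\Gamma\to\operatorname{Hom}_R(T,T)$ of dg algebras. Let $N=\operatorname{Bar}\Gamma\otimes T$ be the bar construction of the $\Gamma$-module $T$, with differential $\partial$. The $R$-linear comodule endomorphisms of $N$ form the complex $C^*(\Gamma,\operatorname{Hom}_R(T,T))$.

Put $\nabla^0=\xi\otimes1+1\otimes\nabla_T$. The commutator $[\partial,\nabla^0]$ is an $R$-linear comodule endomorphism with components $[\partial_T,\nabla_T]$ and $a\mapsto f(\xi a)-[\nabla_T,f(a)]$. It represents the difference between the Euler class and the image of $\theta$. So it equals $[\partial,h]$ for some cochain $h$. The operator $\nabla=\nabla^0-h$ is then a $\theta$-connection and a coderivation over $\xi$, and it commutes with $\partial$.

*Step 2: its semisimple part.* Take a word $a_1|\cdots|a_n$ of bihomogeneous elements of $\Gamma$. The sum of the modules $(a_1|\cdots|a_i)\otimes T$ for $0\le i\le n$ is stable under $\nabla$, and it is finitely generated over $R$ in each cohomological degree. Hence $\nabla$ is locally finite on every $N/\mathfrak m^jN$, and has a semisimple part $\nabla_s$ on $N$.

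Jordan decomposition is compatible with tensor products and equivariant maps. So $\nabla_s$ is a $\theta_s$-connection and a coderivation over $\xi$, and it commutes with $\partial$. Thus $R$, $N$ and the subcomplex $T\subset N$ are $k$-graded.

The projection $N\to T$ need not be homogeneous, but its degree $0$ component is still the identity on $T$. That component defines an $R$-linear comodule automorphism of $N$ which carries $\nabla_s$ to $\xi\otimes1+1\otimes\nabla_s|_T$. Conjugating $\partial$ by it gives a homogeneous $A_\infty$-morphism $\Gamma\to\operatorname{Hom}_R(T,T)$ which agrees with $f$ on cohomology.

The complex $\operatorname{Hom}_R(T,T)$ is the product of its homogeneous parts and has finite dimensional cohomology in each degree. So it is quasi-isomorphic to their direct sum. Since $T$ is a generator, we get an equivalence of dg enhancements, compatible with degree shifts,
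$$\operatorname{sg}^kR\simeq\operatorname{per}^k\Gamma=\bigoplus_{\alpha\in k/\mathbb Z}(\operatorname{per}^{\mathbb Z}\Gamma)(\alpha).\tag{3.1}$$

*Step 3: integrality.* An indecomposable graded object $K$ lies in one summand of (3.1). Hence all homogeneous morphisms $K\to K[i]$ have integral degree.

If $R$ is not a hypersurface, take $K=k$, which is indecomposable by Lemma 1.4. Since $D(\mathfrak m/\mathfrak m^2)\subset\widehat E^1$, the grading of $R$ is integral.

If $R$ is a hypersurface, its equation can be taken homogeneous, say of degree $c$. By the equivariant splitting lemma, it has the form $g(y)+\sum u_iv_i$ in homogeneous coordinates, where the quadratic part of $g$ has rank at most $1$. There may be no variables $y$.

Knörrer periodicity [Kn] is given by tensoring with a graded matrix factorization. It therefore identifies $\operatorname{sg}^kR$ with the category of graded matrix factorizations of $g$. This category does not involve the degrees of $u_i$ and $v_i$, so we may change them to $c$ and $0$.

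Let $K$ be the stabilized residue field of $g$. Its graded endomorphism algebra is the Clifford algebra of the quadratic part of $g$ over $k[\beta^{\pm1}]$, with generators dual to the $y_j$ and with $\beta$ of degree $-c$ [Dy]. Since the rank is at most $1$, the ring $\operatorname{End}K$ is local. So $c$ and all $\deg y_j$ are integers.

In both cases $R$ is now $\mathbb Z$-graded, and the integral shifts of $K$ generate $\operatorname{sg}^{\mathbb Z}R$. Thus $\operatorname{sg}^{\mathbb Z}R$ lies in one summand of (3.1). Its shifts by $k/\mathbb Z$ also decompose $\operatorname{sg}^kR$, so it equals that summand. Shifting degrees finishes the proof. $\square$

**Theorem 3.2.** *Suppose that $R$ is a complete intersection or that $d\le2$, and let $p\neq0$. Then $\operatorname{sg}R$ is a $p$-folded $(d-1)$-cluster category of $\mathcal A$ if and only if $R$ has a $\mathbb Z$-grading with Gorenstein parameter $p$ such that the dg enhancement of $\operatorname{sg}^{\mathbb Z}R$ is Morita equivalent to $\mathcal A$.*

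*Proof.* The "if" part is (1.1). Conversely, the cluster structure gives a graded model $\Gamma$ of weight $p$ with $\operatorname{per}^{\mathbb Z}\Gamma\simeq\operatorname{per}\mathcal A$. By Corollary 2.2 and Proposition 3.1, it comes from a $\mathbb Z$-grading of $R$. The Gorenstein parameter of this grading is $p$, by Theorem 1.2(3) and the uniqueness of the weight. $\square$

## 4. Calabi–Yau classes and volume forms

In this section $d\geq2$ and $R$ is not a hypersurface. We prove that $\mu$ sends generators of $HH_d(\mathcal C)$ to generators of the canonical module.

### 4.1. Tate cohomology along an arc

Put $O=k[[t]]$ and $K=k((t))$. Normalizing a curve in $\operatorname{Spec}R$ gives a map $S\to O$ which sends the closed point to $\mathfrak m$ and the generic point into $U$. Put
$$Q=S\otimes_kO,\qquad P_O=P\otimes_SO,\qquad C_O=C(S)\otimes_SO.$$
Then $P_O$ resolves $O$ over $Q$. We abbreviate $\mathcal E(P_O)$, $\mathcal N(P_O)$ and $\widehat{\mathcal E}(P_O)$ to $\mathcal E$, $\mathcal N$ and $\widehat{\mathcal E}$. These complexes are torsion-free over $O$, and $\mathcal E/t$ and $\widehat{\mathcal E}/t$ compute $E$ and $\widehat E$.

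The generic point of the arc is smooth. Hence $H^*\widehat{\mathcal E}$ is torsion, and $H^*\mathcal E$ has total rank $2^d$.

**Lemma 4.1.** *There is $b\ge0$ such that $t^b$ annihilates the torsion of $H_*(C_O)$, but $t^b\neq0$ in the ring $H^0\widehat{\mathcal E}$.*

*Proof.* We use the Bockstein pages of $\mathcal E$. Put
$$Y_r=\{x\in\mathcal E\mid\partial x\in t^r\mathcal E\},\qquad E_r=Y_r/(tY_{r-1}+t^{1-r}\partial Y_{r-1})\quad(r\ge1).$$
Thus $E_1=E$. A free summand $O$ of $H^*\mathcal E$ contributes one dimension to every $E_r$. A summand $O/t^s$ contributes two dimensions if $s\geq r$, and none otherwise.

The normalized complex $C_O$ is the bar construction of the augmented $O$-algebra $Q$. It is a commutative dg Hopf algebra, and its $O$-dual is quasi-isomorphic to $\mathcal E$ as a dg algebra. By the Künneth formula, each $E_r$ is a connected cocommutative Hopf algebra over $k$. By the Milnor–Moore theorem [MM], it is the enveloping algebra of a graded Lie algebra.

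*Step 1: choice of a page.* Since $Q$ is Gorenstein, $P_O^*\simeq O[-d]$. Hence $\mathcal N'=P_O\otimes_Q\tau_{\le d}P_O^*$ is a left dg $\mathcal E$-module quasi-isomorphic to $\mathcal N$. It lives in degrees $\le d$, and $H^d\mathcal N'=O$. Let $\mathcal K$ be the cone of $\mathcal N'\to\mathcal E$. Then $\mathcal K\simeq\widehat{\mathcal E}$, and $\mathcal K^i=\mathcal E^i$ for $i\geq d$.

Take $\phi$ from Lemma 1.4, and let $u\in\mathcal K^{d-1}$ represent it modulo $t$. As $\phi\notin E$, the component of $u$ in $\mathcal N'$ generates $H^d\mathcal N'$. So the class of $\partial u$ generates the image of $H^d\mathcal N'\to H^d\mathcal E$. This map has torsion kernel, so it is injective, and $[\partial u]$ is not torsion.

We can therefore choose $u$ so that $\partial u=t^ry$ with $y\in\mathcal E^d$ and $r\geq1$ maximal. Then $H^d\widehat{\mathcal E}=H^d\mathcal E/Ot^r[y]$ with $[y]$ not torsion. So $t^{r-1}$ does not annihilate $H^d\widehat{\mathcal E}$, and
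$$t^{r-1}\neq0\quad\text{in }H^0\widehat{\mathcal E}.$$

The class of $y$ in $E_r$ is non-zero. Indeed, if $y=ty'+t^{1-r}\partial w$ with $w\in Y_{r-1}$, then $\partial(u-tw)=t^{r+1}y'$, contradicting maximality.

*Step 2: $E_r^{>0}y=0$.* Let $x\in Y_r$ have positive degree, and write $\partial x=t^rx'$. The elements $xu$ and $x'u$ lie in $\mathcal K^{\geq d}=\mathcal E^{\geq d}$. Their classes modulo $t$ vanish, because $E^{>0}\phi=0$ and $E\to\widehat E$ is injective. Write
$$xu=\partial v+tv',\qquad x'u=\partial w+tw'$$
with $v,v',w,w'\in\mathcal E$. Differentiating gives
$$\partial v'=t^{r-1}(x'u\pm xy),\qquad\partial w'=\pm t^{r-1}x'y.$$
So $v',w'\in Y_{r-1}$, and
$$\pm xy=t^{1-r}\partial(v'-t^{r-1}w)-tw'$$
vanishes in $E_r$.

*Step 3: conclusion.* Write $E_r=U(\mathfrak l)$. Non-zero even elements of $\mathfrak l$ act injectively on $E_r$ by Poincaré–Birkhoff–Witt. By Step 2, $\mathfrak l$ is therefore concentrated in odd degrees, and $E_r=\bigwedge\mathfrak l$.

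This exterior algebra has a non-zero element of degree $d$ annihilated by $\mathfrak l$. So $\mathfrak l$ is finite dimensional, and the degrees of a homogeneous basis sum to $d$. Hence $\dim E_r\le2^d$.

The free part of $H^*\mathcal E$ already contributes $2^d$ dimensions. So $t^{r-1}$ annihilates the torsion of $H^*\mathcal E$, and by duality that of $H_*(C_O)$. Take $b=r-1$. $\square$

### 4.2. Non-degeneracy

**Proposition 4.2.** *Let $z\in Z$ be a unit, and let $s\in S$ be such that $\mu(z\varpi)$ is the class of $s\varpi$. Then $s\notin\mathfrak m$.*

*Proof.* Suppose $s\in\mathfrak m$. Since $Z$ is local, $z-s$ is a unit. Replacing $z$ by it, we may assume $\mu(z\varpi)=0$.

Base change along $S\to O$ maps the upper triangle of Proposition 2.1 to $\mathcal N\to\mathcal E\to\widehat{\mathcal E}$. It induces a ring homomorphism $Z\to H^0\widehat{\mathcal E}$, so the image $z_O$ of $z$ is a unit. By adjunction, the $S$-linear map $C(S)[-d]\simeq\mathcal N(P)\to\mathcal N$ factors through an $O$-linear map $\rho\colon C_O[-d]\to\mathcal N$.

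Let $\gamma\in H_{d-1}\mathrm R\Gamma_tC_O$ be the image of $\delta(z\varpi)$. By naturality, $\rho(\gamma)$ is the image of $z_O$ under the connecting map
$$H^0\widehat{\mathcal E}\longrightarrow H^1\mathrm R\Gamma_t\mathcal N.$$
This map is injective. Indeed, $\mathcal E$ has no negative cohomology and $H^0\mathcal E=O$, so $H^0\mathrm R\Gamma_t\mathcal E=0$.

We claim that $t^b\gamma=0$, with $b$ as in Lemma 4.1. There is an exact sequence
$$0\to H_d(C_O)\otimes_OK/O\to H_{d-1}\mathrm R\Gamma_tC_O\to\operatorname{tors}H_{d-1}(C_O)\to0.$$
Put $L=(\Omega^d_S\otimes_SO)/\mathrm{tors}$. The Hochschild–Kostant–Rosenberg map $C_O\to L[d]$ is surjective on $H_d$, by antisymmetrization. Both $H_d(C_O)$ and $L$ have rank one, so it induces an isomorphism $H_d(C_O)/\mathrm{tors}\simeq L$.

Hence the map $H_{d-1}\mathrm R\Gamma_tC_O\to L\otimes_OK/O$ is bijective on the left term of the sequence. Its kernel therefore embeds in the right term, and is annihilated by $t^b$. This kernel contains $\gamma$, because $\mu(z\varpi)=0$. The claim follows.

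Consequently $t^bz_O=0$. Since $z_O$ is a unit, this contradicts Lemma 4.1. $\square$

## 5. The converse of the Morita theorem

The weight of a graded model is defined by Serre duality, whereas $\varpi$ is a left Calabi–Yau class. The next lemma compares the two. It is a graded form of the passage from left $d$-Calabi–Yau to right $(d-1)$-Calabi–Yau structures; compare [Ga].

**Lemma 5.1.** *Let $\Gamma$ be a graded model of weight $p$. If the $Z$-module $HH_d(\Gamma)$ has a generator which is homogeneous of degree $0$, then $p=0$.*

*Proof.* For complexes $M,N$ of vector spaces, let $\operatorname{Hom}^+(M,N)\subset\operatorname{Hom}_k(M,N)$ consist of the maps vanishing on $M^i$ for $i\ll0$. Define $\operatorname{Hom}^-$ in the same way using $i\gg0$. These constructions preserve homotopy equivalences, hence quasi-isomorphisms. Applied to a dg module $M$, they give sub-bimodules of $\operatorname{Hom}_k(M,M)$.

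We claim that
$$HH^*(\mathcal C,\operatorname{Hom}^\pm(M,M))=0\quad\text{for all }M\in\operatorname{per}\mathcal C.\tag{5.1}$$
By passing to summands, we may assume that $M$ is given by an acyclic complex $T$ of finitely generated projective $S$-modules. We compute over $\mathcal D$.

Let $X_n=T^{\le-n}\in\mathcal D$ be the brutal truncation. Put $M_n=\mathcal D(-,X_n)$ and $M_n'=\operatorname{cone}(M_n\to M)$. Then $M=\operatorname{hocolim}_{n\to\infty}M_n$.

The object $X_n[-n]$ is a maximal Cohen–Macaulay module. So for each $Y\in\mathcal D$ there is $c$, independent of $n$, such that $H^iM_n(Y)$ vanishes for $i<-n-c$ and equals $H^iM(Y)$ for $i>-n+c$. It follows that
$$\operatorname{Hom}^+(M,M)\simeq\operatorname*{hocolim}_{n\to\infty}\operatorname{Hom}_k(M,M_n),\qquad\operatorname{Hom}^-(M,M)\simeq\operatorname*{hocolim}_{n\to-\infty}\operatorname{Hom}_k(M'_n,M).$$
By smoothness of $\mathcal D$, it suffices to show that $\operatorname{RHom}_{\mathcal D}(M,M_n)$ and $\operatorname{RHom}_{\mathcal D}(M_n',M)$ vanish.

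The first equals $\operatorname{RHom}_S(\operatorname{hocolim}_mX_m,X_n)$, and this homotopy colimit is zero in $\mathsf D(S)$. The second vanishes because $M_n'$ is killed by the localization $\mathcal D\to\mathcal C$, while $M$ is a $\mathcal C$-module. This proves (5.1).

Now take $M=\Gamma$. The sum of $\operatorname{Hom}^+(\Gamma,\Gamma)$ and $\operatorname{Hom}^-(\Gamma,\Gamma)$ is $\operatorname{Hom}_k(\Gamma,\Gamma)$. Their intersection is quasi-isomorphic to $\Gamma\otimes_kD\Gamma$, since each $H^i\Gamma$ is finite dimensional. The Mayer–Vietoris sequence, followed by the cap product with the given generator, yields
$$H^0\Gamma=HH^0(\Gamma,\operatorname{Hom}_k(\Gamma,\Gamma))\simeq HH^1(\Gamma,\Gamma\otimes D\Gamma)\simeq HH_{d-1}(\Gamma,\Gamma\otimes D\Gamma)=DH^{d-1}\Gamma.$$
The grading gives an action of $k^\times$ on $\Gamma$. All these maps are equivariant, as the generator has degree $0$. Hence $\dim H^0\Gamma_i=\dim H^{d-1}\Gamma_{-i}$ for all $i$. Comparing with (1.2) gives $p=0$. $\square$

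**Theorem 5.2.** *The category $\operatorname{sg}R$ is a folded $(d-1)$-cluster category if and only if $R$ admits a $\mathbb Z$-grading with non-zero Gorenstein parameter. If $R$ is not a hypersurface, then $\operatorname{sg}R$ is not a folded $n$-cluster category for any $n\ne d-1$.*

*Proof.* The "if" part is (1.1). For the converse, Theorem 3.2 allows us to assume that $d\geq3$ and that $R$ is not a hypersurface.

Let $\Gamma$ be a graded model of weight $p\ne0$. The mixed complex $C(\Gamma)\simeq C(\mathcal C)$ is graded, so we can write $\varpi=\sum_q\varpi_q$ with $\varpi_q$ of degree $q$. By (2.1), $B\varpi_q=0$ for all $q$. As $Z$ is local, some $\varpi_q$ equals $z\varpi$ with $z$ a unit. By Lemma 5.1, $q\ne0$.

The Euler derivation $\xi$ acts on $\varpi_q$ as multiplication by $q$. Cartan's homotopy formula $L_\xi=[B,\iota_\xi]$ on Hochschild homology [Ge] therefore shows that $z\varpi=B\eta$ for some $\eta\in HH_{d-1}(\mathcal C)$.

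By (2.2), there is $\theta\in\operatorname{Der}_kS$ such that $\iota_\theta\varpi$ represents $\pm\mu(\eta)$. Choosing the sign suitably, $\mu(z\varpi)$ is represented by
$$\mathrm d\,\iota_\theta\varpi=L_\theta\varpi=s\varpi,\qquad s\in S.$$
Proposition 4.2 gives $s\notin\mathfrak m$, that is, $\chi(\theta)\neq0$. Lemma 1.1 now provides the required grading.

For the last assertion, suppose that $\operatorname{sg}R$ is a folded $n$-cluster category with $n\neq d-1$. The associated graded model satisfies
$$\dim H^{n-i}\Gamma=\dim H^i\Gamma=\dim H^{d-1-i}\Gamma .$$
These dimensions are therefore periodic in $i$, hence bounded. Since $k\in\operatorname{thick}\Gamma$, the dimensions of the $\widehat E^i$ are bounded too. By $(\ast)$, $R$ is a hypersurface. $\square$

# Part 2. Applications and a counterexample

## 6. Positively graded rings and hypersurfaces

**Corollary 6.1.** *Let $R$ have a positive grading with Gorenstein parameter $p$. Then $\operatorname{sg}R$ is a folded $(d-1)$-cluster category if and only if $p\ne0$.*

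*Proof.* Suppose $p=0$, which forces $d\geq1$. By Theorem 5.2, it suffices to prove $\chi(\theta)=0$ for every derivation $\theta$. Choose $\varpi$ homogeneous, so of degree $0$. Only the degree $0$ component of $\theta$ contributes to $\chi(\theta)$. We may thus assume that $\theta$ commutes with the Euler vector field $e$, and then $L_\theta\varpi=\chi(\theta)\varpi$.

The quotient of the punctured affine cone by $\mathbb G_m$ is a smooth projective orbifold. The forms $\eta=\iota_e\varpi\neq0$ and $\iota_\theta\eta$ descend to it. Global regular forms on such an orbifold are closed [St]. Hence
$$\chi(\theta)\eta=L_\theta\eta=\mathrm d\iota_\theta\eta+\iota_\theta\mathrm d\eta=0.\qquad\square$$

For example, let $R$ be the cone over an elliptic normal curve of degree at least $4$. Then $\operatorname{sg}R$ is not a folded $n$-cluster category for any $n$.

**Corollary 6.2.** *Let $R=k[[x_0,\dots,x_d]]/(f)$. Then $\operatorname{sg}R$ is a folded $n$-cluster category for some $n$ if and only if $f$ is quasi-homogeneous in suitable coordinates.*

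*Proof.* The "if" part is [HI, Theorem 4.11].

Conversely, Corollary 2.2 and Proposition 3.1 give a grading of $R$ such that $\operatorname{sg}^{\mathbb Z}R$ has a Serre functor $(-q)[n]$ with $q\neq0$. After changing coordinates and multiplying $f$ by a unit, the $x_i$ and $f$ are homogeneous. Put $c=\deg f$. If $c\ne0$, then $f$ lies in its Jacobian ideal. This property is unchanged by units, and it implies quasi-homogeneity by Saito's theorem [Sa].

Suppose $c=0$. Then $[2]\simeq\mathrm{id}$ on $\operatorname{sg}^{\mathbb Z}R$. Comparing the squares of the Serre functors $(-q)[n]$ and $(-p)[d-1]$ gives $q=p=\sum\deg x_i$.

The Euler vector field kills $f$, and the partial derivatives $f_i$ form a regular sequence. So this vector field equals $\sum a_{ij}f_i\partial_j$ with $(a_{ij})$ skew-symmetric. Its divergence is $\sum\deg x_i$, and also $\sum(\partial_ja_{ij})f_i$, which vanishes at the origin. Thus $q=0$, a contradiction. $\square$

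## 7. A cluster structure which does not come from a grading

Let $X=\mathbb P(V_1)\times\mathbb P(V_2)\times\mathbb P(V_3)$ with $\dim V_i=2$, and put $\mathcal O(1)=\mathcal O(1,1,1)$. Let $R$ be the completed cone over $X$. It has dimension $4$, and its standard grading has Gorenstein parameter $2$.

Let $A$ be the path algebra of the quiver with vertices $1,2,3$ and two arrows $i\to j$ for each $i<j$. We put all arrows in cohomological degree $-1$ and take the zero differential.

**Theorem 7.1.** *We have $\operatorname{sg}R\simeq\mathsf C_3(A)$. There is no $\mathbb Z$-grading of $R$ with Gorenstein parameter $1$ such that $\operatorname{sg}^{\mathbb Z}R\simeq\operatorname{per}A$.*

*Proof. Step 1: a tilting object.* This step recalls a description found in [Ha2, Theorem 1.3]. Use the standard grading, and let $e_1,e_2,e_3$ be the standard basis of $\operatorname{Pic}X$. Let $M_i$ be the section module of $\mathcal O(e_i)$. Put $M=\bigoplus M_i$ and $F=(1)[-1]$. The Euler sequence on the $i$-th factor shows that $FM_i$ is the section module of $\mathcal O(1)\otimes\mathcal O(-e_i)$.

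Orlov's embedding [Or] identifies $\operatorname{sg}^{\mathbb Z}R$ with ${}^\perp\langle\mathcal O(-1),\mathcal O\rangle\subset\mathsf D^b(X)$. It sends a Cohen–Macaulay module $N$ with $N_{<0}=0=(N^*)_{\le0}$ to its sheaf. This applies to our six modules, and the six line bundles form a full strong exceptional collection in that subcategory.

So $M\oplus FM$ is a tilting object. Its endomorphism algebra is the path algebra of the quiver with two arrows $M_i\to FM_j$ for each $i\neq j$. The Serre functor is $(-2)[3]$, so $F^2=\tau^{-1}$. Hence the objects $F^nM_i$ with $n\geq0$ are the indecomposable preprojective modules. The Auslander–Reiten triangles between them are the images under powers of $F$ of
$$M_i\to\bigoplus_{j\ne i}FM_j^{\oplus2}\to F^2M_i\to M_i[1].\tag{7.1}$$

*Step 2: a localization.* The argument here is in the spirit of [Ha1]. Let $\Gamma$ be the graded dg endomorphism algebra of $M$. It is a graded model, and $H^l\Gamma_n=\operatorname{Hom}(M,F^nM[n+l])$.

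The cohomology of $\Gamma_n$ is concentrated in degree $-n$ for $n\geq0$, and vanishes for $n=-1$. By Serre duality it is concentrated in degree $1-n\geq3$ for $n\le-2$. In particular $\Gamma_{\geq0}$ is formal. Let $\Pi$ be its cohomology algebra.

The triangles (7.1) give projective resolutions of length $2$ of the three simple $\Pi$-modules. They show that $\Pi$ is generated by two arrows $i\to j$ for each $i\ne j$, of cohomological degree $-1$. There is one relation at each vertex $i$, and it is a linear combination of paths $i\to j\to i$.

By (7.1), the simple modules are perfect and are killed by $-\otimes^{\mathrm L}_\Pi\Gamma$. The cone of $\Pi\to\Gamma$ is a homotopy colimit of modules with finite dimensional total cohomology, so it lies in the localizing subcategory generated by the simples. Therefore $\Gamma$ is the endomorphism algebra of $\Pi$ in the dg quotient of $\operatorname{per}\Pi$ by the simples.

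*Step 3: another grading.* Give an arrow $i\to j$ of $\Pi$ degree $w_{ij}=0$ if $i<j$, and degree $w_{ij}=1$ if $i>j$. The relations are homogeneous of degree $1$, and $\Pi_0=A$. The simples are graded, so the dg quotient yields a new graded model $\Gamma'$. It has $H^{\le0}\Gamma'=\Pi$ and $H^1\Gamma'=H^2\Gamma'=0$.

The resolutions of the simples give non-split triangles in $\operatorname{per}^{\mathbb Z}\Gamma'$:
$$M_i(-1)[2]\to\bigoplus_{j\neq i}M_j(-w_{ji})^{\oplus2}[1]\to M_i\to M_i(-1)[3].$$
Descending induction on $i$ gives $M_i(-1)\in\operatorname{thick}M$, and ascending induction gives $M_i\in\operatorname{thick}M(-1)$. So $\Gamma'$ generates $\operatorname{per}^{\mathbb Z}\Gamma'$ without degree shifts.

By Theorem 1.2(3), the graded space $DHH_{-3}(\Gamma')=\operatorname{Hom}_{\mathsf D(\Gamma'^e)}(\Gamma'[3],D\Gamma')$ is free of rank one over the finite dimensional local ring $Z$. It therefore has a homogeneous generator, and $D\Gamma'\simeq\Gamma'(-p)[3]$ for some $p$.

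Now $H^0\Gamma'$ lies in degree $0$, and the triangles above show $H^3\Gamma'_{-1}\neq0$. So $p=1$. By duality, $H^{\geq3}\Gamma'$ lies in negative degrees, whence $\Gamma_0'\simeq A$. Theorem 1.2(2) gives $\operatorname{sg}R\simeq\mathsf C_3(A)$.

*Step 4: gradings of $R$.* The identity component of $\operatorname{Aut}R$ is an extension of the image of $\prod\operatorname{GL}(V_i)$ by a pro-unipotent group. So every $\mathbb Z$-grading of $R$ is conjugate to one given by rational weights $\alpha_i,\beta_i$ on the $V_i$. Its Gorenstein parameter is $p=\sum(\alpha_i+\beta_i)$, and the numbers $a_i=\alpha_i-\beta_i$ are integers.

The minimal relations of $R$ form the space $\bigoplus_i\operatorname{Sym}^2V_i\otimes\det V_j\otimes\det V_l$, where $\{i,j,l\}=\{1,2,3\}$. Their degrees are $p$ and $p\pm a_i$.

Suppose $p=1$. The $a_i$ cannot all vanish, since the generators of $R$ would then have degree $1/2$. So there is a relation of degree $1$ and another of degree $-m\le0$. Let $u,v\in\pi^2$ be dual to them. The elements $u^{mj}v^j\in E\subset\widehat E$ for $j\geq0$ are non-zero and have degree $0$.

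Hence $\bigoplus_l\operatorname{Hom}_{\operatorname{sg}^{\mathbb Z}R}(k,k[l])$ is infinite dimensional. This cannot happen in $\operatorname{per}A$, as $A$ is finite dimensional. $\square$

The algebra $A$ above is not concentrated in cohomological degree $0$, and the following questions remain open.

**Problem 7.2.** Does Theorem 3.2 hold for all $R$ of dimension $3$? Does it hold in every dimension when $\mathcal A$ is an ordinary finite dimensional algebra? In Theorem 5.2, can the Gorenstein parameter always be taken equal to the given $p$?
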